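# Vortex Solutions for Arbitrary Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a gauge theory broken by a polynomial potential with a non-degenerate vacuum manifold has infinitely many vortex solutions, whatever the compact gauge group, representation and couplings. For symmetric spaces whose involution is a symmetry of the theory, every non-zero point of the Lepora-Kibble lattice is realised by a solution. The conjectured extension of that lattice classification to general vacuum manifolds is false.

## 1 Introduction

Our purpose is to determine which generators of a spontaneously broken gauge theory belong to vortex solutions, without assuming that the vacuum manifold is a symmetric space.

Building on the embedded defects of [2, 3], Lepora and Kibble [1] considered fields

$$\Phi=f(r)e^{\theta X}\Phi_0,\qquad A=-g(r)X\,d\theta, \tag{1}$$

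with $X$ a broken generator and $e^{2\pi X}$ unbroken. (The sign of $A$ is adapted to the conventions below.) They showed that for symmetric spaces, and certain modifications of these, such $X$ in an irreducible multiplet are conjugate to a lattice of commuting generators. They conjectured the same for all vacuum manifolds.

This classifies boundary conditions, but it need not produce solutions. Lepora [4] later observed that (1) is a full embedding only when $X^2\Phi_0\propto\Phi_0$. In the remaining cases he argued, from the long-distance profiles, for "asymptotically embedded" vortices when the masses obey $m_S<2m_V$. He did not construct them.

The existence theorems known to us concern particular theories, such as the Abelian-Higgs model [5] and first-order supersymmetric systems [6]. Particular non-Abelian solutions appear in [7, 8]. Here we treat the second-order equations of a general theory.

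We use symmetry reduction [9, 10] and a min-max argument. Min-max was applied to gauge fields by Taubes and Manton [11], proposed for electroweak strings in [12], and developed on closed manifolds in [13]. The new ingredients are a min-max over the vacuum manifold itself, and a decay estimate that allows unbroken non-Abelian gauge fields.

### 1.1 Yang-Mills-Higgs Theories on the Plane

Let $G$ be a compact connected Lie group. Its Lie algebra $\mathcal G$ carries an invariant inner product, which contains the non-zero gauge couplings. The scalar field lies in a real orthogonal representation $\mathcal V$, and we write the actions as $g\Phi$ and $Y\Phi$. Define $\mu(u,v)\in\mathcal G$ by $\langle\mu(u,v),Y\rangle=\langle Yu,v\rangle$.

With $D=\partial+A$, the energy per unit length and the static field equations are

$$E=\int_{\mathbb R^2}\Big(\tfrac12|F_{12}|^2+\tfrac12|D\Phi|^2+V(\Phi)\Big),$$

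$$D_iD_i\Phi=\nabla V,\qquad D_iF_{ij}=\mu(\Phi,D_j\Phi). \tag{2}$$

### 1.2 Symmetry Breaking

We assume throughout that:

> *$V\ge0$ is a $G$-invariant polynomial vanishing on an orbit $M=G\Phi_0\cong G/H$ of positive dimension, and its Hessian is positive definite normal to $M$.*

Thus every physical scalar is massive. Other vacua may exist, and $H$ may be disconnected. As usual, $\mathcal G=\mathcal H\oplus\mathcal M$ is the orthogonal splitting into unbroken and broken generators.

On a tube of some radius $\delta_0$ about $M$, the nearest-point projection $\pi$ is smooth, and $\psi=\Phi-\pi(\Phi)$ satisfies

$$c|\psi|^2\le V(\Phi)\le\langle\nabla V(\Phi),\psi\rangle. \tag{3}$$

Positive constants $c,C$ depend only on the theory unless stated otherwise.

A *symmetry* $\gamma$ is an isometric automorphism of $\mathcal G$ together with an orthogonal map of $\mathcal V$ that preserves $V$ and $M$, such that $\gamma(Yv)=(\gamma Y)(\gamma v)$. Each element of $G$ gives a symmetry.

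## 2 Vortices

This section states the classification. The main existence proof follows in Section 3, and the supporting analysis is in the appendices.

By a *vortex* we mean a smooth solution of (2) such that $0<E<\infty$, the distance from $\Phi$ to $M$ tends to zero at infinity, and every rotation about the origin acts as a gauge transformation.

### 2.1 Cylindrically Symmetric Fields

We replace (1) by

$$\Phi=e^{\theta J}\phi(r),\qquad A=\mathrm{Ad}(e^{\theta J})\big(b(r)-J\big)\,d\theta,\qquad b(0)=J. \tag{4}$$

Here $J\in\mathcal G$ is called a *generator*, and $z=e^{2\pi J}$ fixes $\phi(r)\in\mathcal V$ and $b(r)\in\mathcal G$. We do not require $b$ to commute with $J$.

Put $B=b'/r$. Then $E=2\pi I$, where

$$I=\int e\,dr,\qquad e=\tfrac r2|B|^2+\tfrac r2|\phi'|^2+\tfrac1{2r}|b\phi|^2+rV(\phi).$$

For $r>0$, equations (2) become

$$(r\phi')'=-\frac{b^2\phi}{r}+r\nabla V,\qquad B'=\frac{\mu(\phi,b\phi)}{r}, \tag{5}$$

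$$[b,B]+r\mu(\phi,\phi')=0. \tag{6}$$

Equations (5) are the Euler-Lagrange equations of $I$. The constraint (6) is the equation for $A_r$.

**Theorem 1.** *Every vortex is gauge equivalent to one of the form (4), with $J\ne0$. The profiles converge exponentially to limits $\phi_\infty\in M$ and $b_\infty$, and $b_\infty\phi_\infty=0$.*

This is proved in Appendix B.

The gauge (4) is radial, so only constant gauge transformations remain. Use them to set $\phi_\infty=\Phi_0$. Then the *flux*

$$X=J-b_\infty=-\int_0^\infty F_{r\theta}(r,0)\,dr$$

is defined up to $\mathrm{Ad}(H)$. Vortices whose fluxes lie in different $\mathrm{Ad}(H)$ orbits are therefore gauge inequivalent.

### 2.2 Vortices in General Gauge Theories

Fix $J\neq0$. Let $\Gamma$ be any group of symmetries that contains $z=e^{2\pi J}$ and satisfies $\gamma J=\epsilon(\gamma)J$, with $\epsilon(\gamma)=\pm1$. The group generated by $z$ is always a possible choice. Set

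$$\mathcal V_\Gamma=\{v:\gamma v=v\ \ \forall\gamma\in\Gamma\},\qquad \mathcal G_\Gamma=\{Y:\gamma Y=\epsilon(\gamma)Y\ \ \forall\gamma\in\Gamma\}.$$

The set $M\cap\mathcal V_\Gamma$ is the fixed set of a group of isometries of $M$. Its components are therefore closed manifolds, whose tangent vectors are the $\Gamma$-fixed tangent vectors of $M$.

Our main result is the following.

**Theorem 2.** *Let $N$ be a component of $M\cap\mathcal V_\Gamma$ containing a point $\Phi_*$ with $J\Phi_*\ne0$. Then there is a vortex with generator $J$ such that $\phi(r)\in\mathcal V_\Gamma$, $b(r)\in\mathcal G_\Gamma$ and $\phi_\infty\in N$. Its energy satisfies*

$$|J\Phi_*|\le C_\kappa(1+E)\sqrt E,\qquad E\le C(1+|J|), \tag{7}$$

*where $C_\kappa$ depends only on the theory and on $\kappa=|J\Phi_*|/|J|$.*

#### 2.2.1 Vortex Generators

**Corollary 1.**

*(i) There are infinitely many gauge inequivalent vortices, with unbounded energies.*

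*(ii) Suppose no non-zero element of $\mathcal G$ annihilates all of $M$. Then an element $J$ with $e^{2\pi J}=1$ generates a vortex if and only if $J\ne0$. Up to conjugacy, these generators are the non-zero points of the integral lattice of $G$ modulo the Weyl group.*

*(iii) Every non-zero $X\in\mathcal M$ with $e^{2\pi X}\in H$ generates a vortex whose boundary loop is freely homotopic to $e^{\theta X}\Phi_0$. In particular, every non-trivial free homotopy class of loops in $M$ contains a vortex.*

**Proof.** For (ii), necessity is part of Theorem 1. For sufficiency, apply Theorem 2 with $\Gamma=\{1\}$ and $N=M$.

The elements with $e^{2\pi J}=1$ span $\mathcal G$, so one of them has $J\Phi_0\neq0$. By (7), its multiples $nJ$ generate vortices of energy at least a constant times $n^{2/3}$. This proves (i).

For (iii), take $J=X$, let $z$ generate $\Gamma$, and let $N$ be the component containing $\Phi_0$. A path in $N$ from $\phi_\infty$ to $\Phi_0$ gives the homotopy. Finally, every class in $\pi_1(M,\Phi_0)$ contains a geodesic loop of the normal metric, and these loops have the form $e^{\theta X}\Phi_0$ with $X\in\mathcal M$. $\Box$

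#### 2.2.2 Prescribed Boundary Conditions

With enough symmetry, the solution has exactly the boundary values of (1):

$$\Phi\to e^{\theta X}\Phi_0,\qquad A_\theta\to-X\qquad(r\to\infty). \tag{8}$$

**Corollary 2.** *Let $J=X\in\mathcal M\setminus\{0\}$, and let $\Gamma$ be as above and fix $\Phi_0$. Suppose that $\mathcal M$ has no non-zero $\Gamma$-fixed vector and that $\mathcal H\cap\mathcal G_\Gamma=0$. Then there is a vortex of flux $X$ satisfying (8).*

**Proof.** The first hypothesis makes $N=\{\Phi_0\}$ a component of $M\cap\mathcal V_\Gamma$. Theorem 2 gives a vortex with $\phi_\infty=\Phi_0$. By Theorem 1, $b_\infty\in\mathcal H\cap\mathcal G_\Gamma=0$. $\Box$

#### 2.2.3 Symmetric Spaces

Suppose there is a symmetry $\sigma$ that fixes $\Phi_0$ and equals $+1$ on $\mathcal H$ and $-1$ on $\mathcal M$. For a symmetric space with $\operatorname{rank}H=\operatorname{rank}G$ this holds for every potential, because the involution is then conjugation by an element of $H$.

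Call a vortex *mirror symmetric* if $\sigma\phi=\phi$, $\sigma b=-b$ and $\phi_\infty=\Phi_0$. Such a vortex is invariant under $\theta\mapsto-\theta$ combined with $\sigma$.

Let $\mathcal T$ be a maximal Abelian subspace of the whole of $\mathcal M$, of dimension $\ell$. We use the following classical facts [14], which underlie the classification in [1]:

- Every element of $\mathcal M$ is $\mathrm{Ad}(H)$-conjugate into $\mathcal T$.
- The set $L=\{T\in\mathcal T:e^{2\pi T}\in H\}$ is a lattice of rank $\ell$.
- Two points of $\mathcal T$ are conjugate exactly when they are related by the finite group $K$ induced by the normaliser of $\mathcal T$ in $H$.

**Theorem 3.** *For all couplings, the fluxes of mirror symmetric vortices, taken modulo $\mathrm{Ad}(H)$, are exactly the points of $(L\setminus\{0\})/K$. These vortices satisfy (8). For large $\Lambda$, at least $c\Lambda^\ell$ gauge inequivalent vortices have energy at most $\Lambda$.*

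**Proof.** A mirror symmetric vortex has $b(r)\in\mathcal M$, so $b_\infty\in\mathcal M\cap\mathcal H=0$. Its flux is therefore $J\in\mathcal M\setminus\{0\}$. Since $z$ fixes $\phi_\infty=\Phi_0$, we have $e^{2\pi J}\in H$.

Conversely, given $X\in L\setminus\{0\}$, apply Corollary 2 to the group generated by $\sigma$ and $e^{2\pi X}$. Both hypotheses hold because $\epsilon(\sigma)=-1$. The count follows from the upper bound in (7). $\Box$

## 3 Min-Max over the Vacuum Manifold

We now prove Theorem 2. Minimisation alone does not suffice: if $J$ annihilates some $p\in N$, then $\phi=p$, $b=J$ has zero energy. We use instead a family of configurations that sweeps out all of $N$. Some member must approach $\Phi_*$, which $J$ does not annihilate.

### 3.1 A Finite Disc

Write $b=J+a$. Consider the Hilbert space of pairs $u=(\phi,a):(0,R]\to\mathcal V_\Gamma\times\mathcal G_\Gamma$ with $a(0)=0$ and finite norm

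$$\|u\|_R^2=\int_0^R\Big(r|\phi'|^2+r|\phi|^2+\frac{|J\phi|^2}r+\frac{|a'|^2}r\Big)dr .$$

Let $I_R=\int_0^Re\,dr$. The Cauchy-Schwarz inequality gives

$$|a(r)|\le r\Big(\tfrac12\int_0^r\frac{|a'|^2}{s}ds\Big)^{1/2}\le r\sqrt{I_R},\qquad |\phi(r)-\phi(s)|^2\le2I_R\,|\log(r/s)|. \tag{9}$$

Hence a bound on $I_R$, together with a bound on $\phi$ at one fixed radius, bounds $\|u\|_R$.

With $\alpha=a/r$, we have $I_R=\frac12\|u\|_R^2+Q$, where

$$Q=\int_0^R\Big(\langle J\phi/r,\alpha\phi\rangle+\tfrac12|\alpha\phi|^2+V(\phi)-\tfrac12|\phi|^2\Big)r\,dr .$$

By (9) and the Sobolev embedding on the disc, $Q$ is a continuous polynomial, and so is smooth.

Suppose $u_n\rightharpoonup u$. For every finite $q$, we have $\phi_n\to\phi$ in $L^q(r\,dr)$ by Rellich's theorem, and $\alpha_n\to\alpha$ in $L^q(r\,dr)$ by bounded convergence. Also $J\phi_n/r\rightharpoonup J\phi/r$ in $L^2(r\,dr)$. Hölder's inequality then gives $dQ(u_n)(u_n-u)\to0$. Consequently,

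$$u_n\rightharpoonup u\ \text{ and }\ dI_R(u_n)(u_n-u)\to0\quad\Longrightarrow\quad u_n\to u. \tag{10}$$

Let $\mathcal X_R$ be the closed smooth submanifold on which $\phi(R)\in N$. The restriction of $I_R$ to it satisfies the Palais-Smale condition. Indeed, a Palais-Smale sequence is bounded, so a subsequence converges weakly to some $u$. The vector $u_n-u$ differs from a tangent vector at $u_n$ by $(r\nu_n/R,0)$, where $\nu_n\to0$ is the component of $\phi_n(R)-\phi(R)$ normal to $N$. Thus (10) applies.

Let $\mathcal F_R$ consist of the continuous maps $p\mapsto(\phi_p,a_p)$ from $N$ to $\mathcal X_R$ for which $p\mapsto\phi_p(R)$ is homotopic to the identity of $N$. Define

$$c_R=\inf_{\mathcal F_R}\ \max_{p\in N}I_R(\phi_p,a_p).$$

The min-max principle [15] states that, for a smooth function satisfying the Palais-Smale condition on a complete Hilbert manifold, a finite min-max value over a deformation-invariant family is a critical value. We check below that $c_R$ is finite. There is therefore a critical point $u_R\in\mathcal X_R$ with $I_R(u_R)=c_R$.

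This point solves (5). By equivariance, the two expressions in (5) take values in $\mathcal V_\Gamma$ and $\mathcal G_\Gamma$, so the permitted variations force them to vanish.

The natural boundary conditions are $B(R)=0$ and $\phi'(R)\perp TN$. The projection of $\phi'(R)$ onto $TM$ is $\Gamma$-fixed, so it lies in $TN$ and vanishes. Hence (6) holds at $R$. By Lemma A1 it holds everywhere.

### 3.2 Bounds on the Energy

**Upper bound.** Put $s=(1+|J|)^{1/2}$ and take $R\ge s+1$. Let $b=(1-r^2/s^2)J$ for $r\le s$, and $b=0$ beyond. Let $\phi_p$ equal $0$ on $[0,s]$, $(r-s)p$ on $[s,s+1]$, and $p$ beyond. This family lies in $\mathcal F_R$ and has $b\phi_p=0$. Therefore

$$c_R\le |J|^2/s^2+\tfrac12V(0)s^2+C(s+1)\le C(1+|J|). \tag{11}$$

**Localisation.** Let $u\in\mathcal X_R$ have $I_R\le\Lambda$, let $0<\delta\le\delta_0$, and put $d=\operatorname{dist}(\phi,M)$. Inside the tube, (3) gives

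$$e\ge r|\phi'|\sqrt{2V}\ge c\,r\,d\,|d'|.$$

If $d$ ever reaches $\delta$, let $r_*$ be the last radius at which it does so. Since $d(R)=0$, integration gives $\Lambda\ge c\,r_*\delta^2$. Hence, for some constant $C_0\ge2$,

$$d(r)<\delta\quad\text{for}\quad r\ge\rho:=C_0(1+\Lambda)/\delta^2. \tag{12}$$

For such $r$, the point $\pi(\phi(r))$ lies in $M\cap\mathcal V_\Gamma$. By continuity from $r=R$, it lies in $N$.

**Lower bound.** Choose $\delta\le\delta_0$, depending on $\kappa$, so that $|Jv|\le\frac12|J\Phi_*|$ whenever $|v|\le2\delta$. Take a family in $\mathcal F_R$ whose maximum is at most $\Lambda$, where $c_R<\Lambda\le c_R+1$. By (11), we have $R\ge\rho+1$ for all large $R$.

Varying the radius from $R$ to $\rho$ shows that $p\mapsto\pi(\phi_p(\rho))$ is homotopic to the identity. It has degree one modulo two, so it is onto $N$. (This is trivial if $N$ is a point.) Choose a member with $\pi(\phi(\rho))=\Phi_*$.

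By (9) and (12), $|\phi-\Phi_*|\le2\delta$ on $[\rho,\rho+1]$. At some radius in this interval, $|b\phi|^2\le2\Lambda(\rho+1)$. At that radius,

$$\tfrac12|J\Phi_*|\le|J\phi|\le|b\phi|+|a\phi|\le\sqrt{2\Lambda(\rho+1)}+C(\rho+1)\sqrt\Lambda .$$

Letting $\Lambda$ decrease to $c_R$ gives

$$|J\Phi_*|\le C_\kappa(1+c_R)\sqrt{c_R}. \tag{13}$$

### 3.3 The Whole Plane

By (9), (11) and (12), the $u_R$ are bounded in $\|\cdot\|_S$ for each fixed $S$. Along a sequence $R\to\infty$ they converge weakly, in each of these norms, to some $u=(\phi,a)$. By (5), they also converge in $C^2$ on compact subsets of $(0,\infty)$. Thus $u$ solves (5) and (6), and has finite energy.

Extend $u_R-u$ from $(0,S]$ so that it vanishes beyond $S+1$. Use the criticality of $u_R$, and integrate by parts on $[S,S+1]$. This gives

$$dI_S(u_R)(u_R-u)=\Big[r\langle\phi_R',\phi_R-\phi\rangle+\langle B_R,b_R-b\rangle\Big]_{r=S}\longrightarrow0 .$$

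By (10), $I_S(u_R)\to I_S(u)$.

By (12), Lemma A3 applies to all the $u_R$ with a common radius $\rho_0$. So $\int_S^Re(u_R)\,dr\to0$ as $S\to\infty$, uniformly in $R$. It follows that $I(u)=\lim c_R$. Now (11) and (13) give (7), and in particular $E>0$.

Lemma A3 also applies to $u$. It gives a limit $\phi_\infty$, which lies in $N$ because $\pi(\phi(r))\in N$ for large $r$.

Finally, $z$ fixes $\mathcal V_\Gamma$ and $\mathcal G_\Gamma$ pointwise, so the fields (4) are single valued. They are smooth at the origin by Appendix C. This proves Theorem 2. $\Box$

## 4 Examples

The first example supplies solutions missing from the symmetric case. The second disproves the conjecture of [1].

### 4.1 $SU(5)\to SU(3)\times SU(2)\times U(1)$

Take an adjoint scalar with $\Phi_0\propto i\,\mathrm{diag}(2,2,2,-3,-3)$, and any potential satisfying the assumption of Section 1.2. The involution is conjugation by $\mathrm{diag}(1,1,1,-1,-1)\in H$.

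In terms of matrix units, put $T_1=\frac12(E_{14}-E_{41})$ and $T_2=\frac12(E_{25}-E_{52})$. The classes in $L/K$ are represented by [1]

$$X=l_1T_1+l_2T_2,\qquad l_1\ge l_2\ge0,\qquad l_i\in\mathbb Z .$$

For no non-zero $X$ of this kind is (1) a solution. The vector $\nabla V(f\Phi_0)$ is $H$-invariant, and hence proportional to $\Phi_0$. So (5) would require $\mathrm{ad}(X)^2\Phi_0\propto\Phi_0$. But $\mathrm{ad}(X)^2\Phi_0$ is non-zero and its $(3,3)$ entry vanishes.

Theorem 3 nevertheless gives a vortex for every $(l_1,l_2)\neq(0,0)$, with the boundary conditions (8). These vortices are pairwise inequivalent, and they exist with no restriction such as $m_S<2m_V$.

### 4.2 $SO(5)\to SO(3)$

For an irreducible $\mathcal M$ containing no two independent commuting elements, the conjecture of [1] asserts that every $X\in\mathcal M$ with $e^{2\pi X}\in H$ is $\mathrm{Ad}(H)$-conjugate to a multiple of one fixed generator.

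For finite $H$ this already fails in the $SO(3)\to A_4$ model of [8], whose vortex generators lie along both two-fold and three-fold axes. We show that it also fails for connected $H$, in a renormalisable theory, and for fluxes of actual solutions.

**The theory.** Identify $\mathbb R^5$ with the traceless symmetric $3\times3$ matrices $x$, with $|x|^2=\operatorname{tr}x^2$. Let $\mathcal V$ be the 30-dimensional space of harmonic cubics on $\mathbb R^5$. Cartan's cubic [16], $\Phi_0=\operatorname{tr}x^3$, lies in $\mathcal V$ and satisfies $|\nabla\Phi_0|^2=\frac32|x|^4$. Take the quartic potential

$$V(\Phi)=\int_{S^4}\big(|\nabla\Phi|^2-\tfrac32\big)^2,$$

where $\nabla$ is the gradient on $\mathbb R^5$.

Under $SO(3)$, the algebra $so(5)$ splits into spins 1 and 3. The irreducible subgroup $SO(3)$ is its own normaliser. Hence $H=SO(3)$, and $\mathcal M$ is irreducible of spin 3. Berger [17] proved that independent elements of this $\mathcal M$ never commute.

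We check non-degeneracy. The space $\mathcal V$ contains spins $6,4,3,0$ once each, and spin 3 is tangent to $M$. The kernel of the Hessian is the kernel of the $H$-equivariant operator $\mathcal D=\nabla\Phi_0\cdot\nabla$.

Let $w$ be a complex linear form of highest weight, and let $q=\mathcal Dw\ne0$. Differentiating $|\nabla\Phi_0|^2$ gives $\mathcal Dq=3|x|^2w$. The highest weight vectors of spins $6,4,0$ are $w^3$, $wq$ and $\Phi_0$. Their images under $\mathcal D$ are

$$3w^2q,\qquad q^2+3|x|^2w^2,\qquad \tfrac32|x|^4 .$$

None is zero; for the second, this is because $|x|^2$ is not the square of a rational function. So the assumption of Section 1.2 holds.

Now identify $\mathcal M$, as an $H$-module, with the harmonic cubics in $y\in\mathbb R^3$.

**The first vortex.** Let $X_1$ correspond to $\mathrm{Re}(y_1+iy_2)^3$. Let $\Gamma\subset H$ be generated by the rotation $g$ through $\pi/3$ about the third axis, which reverses $X_1$, and the half-turn about the first axis, which fixes it.

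The only $g$-invariant harmonic cubic is the zonal one, and the half-turn reverses it. Also, $g$ has no eigenvalue $-1$ on $\mathcal H$. So both hypotheses of Corollary 2 hold.

On $\mathbb C^5$, $g$ has the simple eigenvalues $e^{im\pi/3}$, with $-2\le m\le2$. Since $X_1$ anticommutes with $g$, it annihilates $m=0$ and exchanges $2\leftrightarrow-1$ and $-2\leftrightarrow1$. These two blocks are complex conjugates. After scaling, $X_1$ has eigenvalues $i,i,-i,-i,0$, and $e^{2\pi X_1}=1$.

**The second vortex.** Let $X_2$ correspond to $y_1y_2y_3$, and let $\Gamma$ be the rotation group of the cube, which sends $X_2$ to $\pm X_2$.

The three coordinate half-turns have $\epsilon=1$. Their common fixed vectors are the multiples of $X_2$ in $\mathcal M$, and only zero in $\mathcal H$. A quarter-turn reverses $X_2$. So the hypotheses of Corollary 2 hold again.

On $\mathbb R^5$, these half-turns fix the plane of diagonal matrices. They act on the three off-diagonal lines by distinct non-trivial characters. Since $X_2$ is antisymmetric and commutes with them, it rotates the plane and annihilates the lines. After scaling, $X_2$ has eigenvalues $i,-i,0,0,0$, and $e^{2\pi X_2}=1$.

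Corollary 2 now gives the following.

**Theorem 4.** *This theory has vortices satisfying (8) with fluxes $X_1,X_2\in\mathcal M$ of matrix ranks 4 and 2. These are not conjugate to multiples of a common generator, so the Lepora-Kibble conjecture is false.*

## 5 Conclusions

Every cylindrically symmetric vortex has the form (4), with a generator $J\neq0$ such that $e^{2\pi J}$ fixes a vacuum. Conversely, $J$ generates a vortex whenever it moves some vacuum fixed by $e^{2\pi J}$. No symmetric-space structure and no relation between the couplings is needed.

This determines the integral generators completely when $\mathcal G$ acts effectively on $M$. It also places a solution in every topological class. For symmetric spaces whose involution is a symmetry, the lattice of [1] is exactly the flux spectrum of the mirror symmetric solutions. Beyond symmetric spaces, that lattice description can fail.

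We have classified generators and, in the symmetric case, fluxes. A generator may belong to several vortices, as the numerical branches of [7] illustrate, and a vortex with a continuous stabiliser has several generators. We make no claim about stability. Nor have we decided whether a non-zero $J$ that annihilates every vacuum fixed by $e^{2\pi J}$ can generate a vortex.

## Appendix A: The Radial Equations

**Lemma A1.** *For a solution of (5), the left side of (6) is constant.*

**Proof.** The map $\mu$ is antisymmetric, and $\mu(\phi,\nabla V)=0$ by invariance of $V$. So the derivative of the left side is

$$r^{-1}\big([b,\mu(\phi,b\phi)]-\mu(\phi,b^2\phi)\big).$$

This vanishes because $[b,\mu(u,v)]=\mu(bu,v)+\mu(u,bv)$. $\Box$

In the next two lemmas, $(\phi,b)$ is a finite-energy solution of (5) and (6) with $b(0)=J$. It is defined either on $(0,R]$, with $\phi(R)\in M$ and $B(R)=0$, or on $(0,\infty)$. In the second case $e$ is integrable, so we can fix a sequence $r_n\to\infty$ with $r_ne(r_n)\to0$.

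**Lemma A2.** *$|b(r)|\le|J|$ for all $r$.*

**Proof.** By (5),

$$\langle b,B\rangle'=r|B|^2+|b\phi|^2/r\ge0.$$

For finite $R$, $\langle b,B\rangle$ vanishes at $R$. For $R=\infty$ it tends to zero along $r_n$, since $|b|\le|J|+r\sqrt I$ and $r|B|\le\sqrt{2re}$. In both cases $(|b|^2)'=2r\langle b,B\rangle\le0$. $\Box$

**Lemma A3.** *There are constants $0<\delta_1\le\delta_0$ and $C_1\ge1$ with the following property. If $\rho_0\ge C_1(1+|J|)$ and $\operatorname{dist}(\phi,M)\le\delta_1$ for $r\ge\rho_0$, then*

$$\int_\rho^Re\,dr\le I\exp\big(-(\rho-\rho_0)/C\big)\qquad(\rho\ge\rho_0).$$

*If $R=\infty$, then $\phi$ and $b$ converge exponentially, with $\phi_\infty\in M$ and $b_\infty\phi_\infty=0$.*

**Proof.** The unbroken components of $b$ have no mass term, so we first subtract a suitable unbroken generator.

Write $\phi=p+\psi$, with $p=\pi(\phi)$. Let $\mathcal H_p$ be the stabiliser algebra of $p$, and define $Y(r)\perp\mathcal H_p$ by $p'=Yp$. Then $|Y|\le C|\phi'|$.

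Fix $\rho\ge\rho_0$. Let $k$ solve $k'=[Y,k]$, with $k(\rho)$ the orthogonal projection of $b(\rho)$ onto $\mathcal H_{p(\rho)}$. The norm of $k$ is constant, so $|k|\le|J|$ by Lemma A2. Also $(kp)'=Y(kp)$, so $kp=0$ throughout.

Consider

$$W=r\langle\phi',\psi\rangle+\langle B,b-k\rangle .$$

We have $\psi'=\phi'-Y\phi+Y\psi$ and $k\phi=k\psi$. By (6), $r\langle\phi',Y\phi\rangle=-\langle B,[Y,b]\rangle$. Using these with (5) gives

$$\begin{aligned}W'={}&r|\phi'|^2+r|B|^2+\frac{|b\phi|^2}r+r\langle\nabla V,\psi\rangle\\&+\frac{\langle b\phi,(b-k)\psi\rangle}r+\langle B,[Y,b-k]\rangle+r\langle\phi',Y\psi\rangle .\end{aligned}$$

By (3), the first line is at least $e$. Since $|b\phi||\psi|\le Ce$ and $r|B||\phi'|\le e$, the second line is bounded in modulus by $C(|J|/r+\delta_1)e$. Taking $\delta_1$ small and $C_1$ large, we obtain $W'\ge e/2$.

At $r=\rho$, the vector $b-k$ is orthogonal to $\mathcal H_p$. Therefore

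$$|b-k|\le C|bp|\le C\big(|b\phi|+|J||\psi|\big),$$

which gives $|W(\rho)|\le Ce(\rho)$.

For finite $R$, we have $W(R)=0$. For $R=\infty$, we have $|W|\le Ce+2|J||B|$, so $W(r_n)\to0$.

Thus $T(\rho)=\int_\rho^Re\,dr$ satisfies $T\le Ce=-CT'$, and the stated bound follows.

When $R=\infty$, we also have

$$\int_n^{n+1}\big(|\phi'|+|b'|\big)\,dr\le C\sqrt{(n+1)T(n)},$$

so the limits exist and are approached exponentially. Finite energy forces $V(\phi_\infty)=0$ and $b_\infty\phi_\infty=0$. By (3), $\phi_\infty\in M$. $\Box$

## Appendix B: The General Form of a Vortex

**Proof of Theorem 1.** Parallel transport from the origin gives a smooth gauge with $x_iA_i=0$. A gauge transformation preserving this condition is constant along rays, and hence constant.

The pairs $(t,g)$ for which rotation through $t$ acts on the fields as the constant $g$ form a closed subgroup of $\mathbb R\times G$. It projects onto $\mathbb R$, so it contains a one-parameter subgroup $(t,e^{tJ})$. This gives (4), and single-valuedness shows that $z$ fixes $\phi$ and $b$. Lemma A3 gives the limits.

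Suppose $J=0$. Then $b=0$ by Lemma A2, and (5) gives

$$\big(\tfrac12r^2|\phi'|^2-r^2V\big)'=-2rV .$$

The bracket vanishes at the origin and tends to zero along $r_n$. Hence $V(\phi)=0$, and then $\phi'=0$. This contradicts $E>0$. $\Box$

## Appendix C: Smoothness at the Origin

The fields built in Section 3 are smooth and solve (2) away from the origin. On a disc about the origin, $A$ is bounded by (9), $\Phi\in W^{1,2}$, and $F=F_{12}\in L^2$. In the punctured disc,

$$\partial_1F=-[A_1,F]+\mu(\Phi,D_2\Phi),\qquad \partial_2F=-[A_2,F]-\mu(\Phi,D_1\Phi), \tag{14}$$

$$\Delta\Phi=\nabla V-2A_i\partial_i\Phi-(\partial_iA_i)\Phi-A_iA_i\Phi . \tag{15}$$

Since $\Phi$ lies in every $L^q$ with $q<\infty$, (14) gives $\nabla F\in L^q$ for all $q<2$. A point is removable for $W^{1,q}$ in the plane. So $F\in W^{1,q}$ for all $q<2$, and therefore $F\in L^q$ for all $q<\infty$.

Next,

$$|\partial_iA_i|=\frac{|[J,a]|}{r^2}\le\frac{C|J|}{r^2}\int_0^rs|B(s)|\,ds .$$

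By Hardy's inequality, this lies in every $L^q$ with $q<\infty$. So the right side of (15) is in $L^2$.

A point has zero $W^{1,2}$ capacity, so (15) holds weakly across the origin. Interior elliptic estimates give $\Phi\in W^{2,2}$, and then $\Phi\in W^{2,q}$ for all finite $q$. Hence $\Phi\in C^{1,\beta}$ for $0<\beta<1$. Equation (14) now gives $F\in C^{0,\beta}$.

In the radial gauge,

$$A=\Big(\int_0^1tF(tx)\,dt\Big)(x_1dx_2-x_2dx_1),$$

so $A$ has at least the Hölder regularity of $F$. By (14), $F\in C^{1,\beta}$.

If $F,\Phi\in C^{m,\beta}$ with $m\ge1$, then $A\in C^{m,\beta}$. Equation (15) gives $\Phi\in C^{m+1,\beta}$, and (14) gives $F\in C^{m+1,\beta}$. By induction the fields are smooth, and (2) holds at the origin by continuity.
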